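\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hN}{\widehat{\mathbf{N}}_{\Y}}
\newcommand{\dkr}{\mathbf{d_{KR}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
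\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Poisson process approximation under random witnesses\\ and disjoint occurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Poisson process approximation bounds, in the Kantorovich-Rubinstein distance, for point processes built from $k$-tuples of a Poisson or binomial point process. No stopping set, deterministic localization or truncation is required. Each selected tuple carries a witness, that is, a random region whose content forces its selection. For Poisson input, the distance to the Poisson process with the same intensity is at most the expected number of conflicts between witnesses within one sample, plus the expected number across two independent samples. Both coefficients are optimal. This contains the stabilization theorem of Bobrowski, Schulte and Yogeshwaran (2022), with its dependence terms halved. For binomial input we remove their restriction to $k=1$. The proofs combine Stein's method with Reimer's inequality. We give two applications to large nearest neighbor balls: a rate on the sphere that is uniform in the dimension, including a regime in which the earlier bound does not tend to zero, and a limit theorem for every density on $\R^d$.
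\end{abstract}

\section{Introduction}

A collection of rare events should be close to Poisson when different events occur for unrelated reasons. The usual way to turn this principle into an error bound is to fix in advance a region on which each event depends, and to count intersecting regions. In stochastic geometry, however, the reason for an event is itself a random object, such as an empty ball, a cell or a path. This paper shows that the principle holds for these random reasons, with no condition on how they are found.

Let $\nu$ be a Poisson or binomial point process on a space $\X$, and let $\bN_{\X}$ be the space of $\sigma$-finite counting measures on $\X$. Fix $k\in\N$ and measurable maps $g:\X^k\times\bN_{\X}\to\{0,1\}$ and $f:\X^k\times\bN_{\X}\to\Y$, both invariant under permutations of the $k$ points. The map $g$ selects tuples and $f$ attaches a mark to them. Writing $\nu^k_{\neq}$ for the $k$-tuples of distinct points of $\nu$, we study
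\begin{equation}\label{e:xi}
\xi:=\xi[\nu]:=\frac1{k!}\sum_{\bx\in\nu^k_{\neq}}g(\bx,\nu)\,\delta_{f(\bx,\nu)}.
\end{equation}
Throughout, $\bL$ is the intensity measure of $\xi$, and
\[
\lambda:=\bL(\Y)<\infty,\qquad \Delta:=\Var\xi(\Y)-\E\xi(\Y)\in(-\infty,\infty].
\]
We compare $\xi$ with a Poisson process $\zeta$ of finite intensity measure $\bM$ in the Kantorovich-Rubinstein (KR) distance
\[
\dkr(\xi,\zeta):=\sup_h|\E h(\xi)-\E h(\zeta)|.
\]
The supremum runs over measurable functions of finite counting measures that are $1$-Lipschitz for $d_{TV}(\omega_1,\omega_2):=\sup_A|\omega_1(A)-\omega_2(A)|$. It is at least the total variation distance between the laws of $\xi$ and $\zeta$.

To our knowledge, the strongest general bound for \eqref{e:xi} is that of Bobrowski, Schulte and Yogeshwaran \cite[Theorem 4.1]{BSY}, which extends \cite{DST,Otto}. For Poisson input they assume that $f$ and $g$ are localized to a stopping set, truncate this set at a deterministic set $S_{\bx}$, and obtain
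\begin{equation}\label{e:BSY}
\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+E_1+E_2+E_3+E_4 .
\end{equation}
Here $E_1$ is the cost of the truncation, and the other terms count pairs of selected tuples with $S_{\bx}\cap S_{\bz}\neq\emptyset$; see \eqref{e:E}. For binomial input they prove a bound with six error terms when $k=1$ \cite[Theorem 5.1]{BSY}. Recent applications such as \cite{SST,SP} rest on \eqref{e:BSY}, and \cite[Theorem 2.2]{SST} gives a companion bound for the count $\xi(\Y)$. The extensions in \cite{CO,HOS} also use stabilization. They concern dependent input, which we do not treat.

We replace stabilization by a \emph{witness}. A witness for a selected tuple is a pair of sets $(W^+,W^-)$ such that the tuple stays selected, with the same mark, as long as no point is deleted from $W^+$ and no point is inserted into $W^-$. It may be chosen after inspecting the whole configuration. Our main results are the following.

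\begin{itemize}
\item We prove an approximation theorem for point processes that are functions of fair coins and an independent environment (Theorem \ref{t:general}). It is a version of the bound of Arratia, Goldstein and Gordon \cite{AGG} in which the dependence neighborhoods are random.

\item For Poisson input and arbitrary witnesses we show (Theorem \ref{t:poisson}) that
\begin{equation}\label{e:intro}
\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+\min\{\Delta+2b_1,\;2b_2-\Delta\}\le d_{TV}(\bL,\bM)+b_1+b_2 .
\end{equation}
The term $b_2$ counts conflicting witnesses within $\nu$, and $b_1$ counts conflicts between $\nu$ and an independent copy $\nu'$. Two witnesses can conflict only if their intersection contains a point of $\nu+\nu'$. Neither coefficient in $b_1+b_2$ can be lowered. In the setting of \eqref{e:BSY}, the theorem yields that bound with $E_2+E_3+E_4$ halved (Corollary \ref{c:BSY}).

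\item For binomial input we prove \eqref{e:intro} for every $k$, with two additional terms (Theorem \ref{t:binomial}). For $n$ points and witnesses of size at most $s$, these terms are of order $s^2\,\E[\xi(\Y)^2]/n$.
\end{itemize}

The gain over \eqref{e:BSY} goes beyond a constant factor, as our first application shows. For large nearest neighbor balls on the sphere $\Sp^d$ we obtain a rate whose constant does not depend on $d$ (Theorem \ref{t:sphere}). For $d\ge8\log n$, in contrast, the right-hand side of \eqref{e:BSY} stays bounded away from zero for every choice of the sets $S_{\bx}$ (Proposition \ref{p:separation}). In the second application we prove the corresponding Poisson process limit for every density on $\R^d$ (Theorem \ref{t:density}).

The proofs use the generator approach to Stein's method \cite{BB,DST,BSY}, which asks for a comparison of $\xi$ with its Palm version. In \cite{BSY,Otto} this comparison comes from the independence of the input outside a deterministic set or a stopping set. A general witness offers no such independence. We instead condition on two pooled copies of the input and apply Reimer's inequality \cite{Reimer} twice to the coins that separate them. This gives two stochastic dominations in opposite directions. They suffice because a Lipschitz function becomes increasing when the total mass is added to it.

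Section \ref{s:prelim} collects the tools, and Section \ref{s:general} contains the general theorem. Poisson input is treated in Section \ref{s:poisson} and binomial input in Section \ref{s:binomial}. The applications are in Section \ref{s:applications}.

\section{Preliminaries}\label{s:prelim}

\subsection{Point processes}

Our notation follows \cite{BSY}; see \cite{LP} for background. The spaces $\X$ and $\Y$ are locally compact, second countable and Hausdorff, hence Polish. Counting measures are treated as multisets. Thus $\omega\cap S$ is the restriction of $\omega$ to $S$, and $\omega_1\subset\omega_2$ means $\omega_1\le\omega_2$. The space $\hN$ of finite counting measures on $\Y$ is Polish under weak convergence, its Borel $\sigma$-field is the usual one, and the order $\subset$ is closed.

We use the multivariate Mecke equation \cite[Theorem 4.4]{LP} and its elementary binomial analogue. We also use that Poisson processes $\zeta_1,\zeta_2$ with finite intensity measures $\bM_1,\bM_2$ satisfy
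\begin{equation}\label{e:twoPoisson}
\dkr(\zeta_1,\zeta_2)\le d_{TV}(\bM_1,\bM_2);
\end{equation}
see \cite[Remark 3.2(iv)]{DST}.

A set $\Gamma\subset\hN$ is \emph{increasing} if $\omega\in\Gamma$ and $\omega\subset\omega'\in\hN$ imply $\omega'\in\Gamma$. The next lemma will allow us to handle arbitrary marks.

\begin{lem}\label{l:rect}
Let $\Lambda_1,\Lambda_2$ be finite measures on $\Y\times\hN$ such that $\Lambda_1(C\times\Gamma)\le\Lambda_2(C\times\Gamma)$ for all Borel $C$ and all increasing Borel $\Gamma$. Then $\int\psi\,\md\Lambda_1\le\int\psi\,\md\Lambda_2$ for every measurable $\psi\ge0$ that is increasing in its second argument.
\end{lem}

\begin{proof}
Let $s\ge0$ and $U:=\{\psi>s\}$. By inner regularity it suffices to show $\Lambda_1(F)\le\Lambda_2(U)$ for compact $F\subset U$. Take successively finer countable Borel partitions $\mathcal C_m$ of $\Y$ into sets of diameter at most $1/m$. For $C\in\mathcal C_m$ put
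\[
\Gamma_C:=\{\omega:\ \omega'\subset\omega\text{ for some }(y',\omega')\in F\text{ with }y'\in\operatorname{cl}C\}.
\]
This set is increasing, and it is closed since $F$ is compact. The sets $U_m:=\bigcup_{C\in\mathcal C_m}C\times\Gamma_C$ decrease in $m$, contain $F$, and satisfy $\Lambda_1(U_m)\le\Lambda_2(U_m)$.

If $(y,\omega)\in\bigcap_mU_m$, there are $(y_m,\omega_m)\in F$ with $y_m\to y$ and $\omega_m\subset\omega$. A subsequence converges to some $(y,\omega')\in F$ with $\omega'\subset\omega$, so $(y,\omega)\in U$. Hence $\Lambda_1(F)\le\lim_m\Lambda_2(U_m)\le\Lambda_2(U)$.
\end{proof}

\subsection{Stein's method}

Let $\xi$ be any point process on $\Y$ with finite intensity measure $\bL$. For a function $\varphi$ on $\Y\times\hN$ set
\[
\cD(\varphi):=\E\sum_{y\in\xi}\varphi(y,\xi-\delta_y)-\int_{\Y}\E\varphi(y,\xi)\,\bL(\md y).
\]
Let $\Phi$ be the class of bounded measurable $\varphi$ with $|\varphi(y,\omega+\delta_z)-\varphi(y,\omega)|\le1$ for all $y,z,\omega$, and put $\mathfrak S(\xi):=\sup_{\varphi\in\Phi}|\cD(\varphi)|$. The following lemma is standard in substance. The use of second differences goes back to \cite{BB}, and it saves a factor $2$ over the estimate in \cite{BSY}.

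\begin{lem}\label{l:stein}
We have $\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+\mathfrak S(\xi)$. If $\lambda>0$ and $N$ is a Poisson variable with mean $\lambda$, then also
\[
\sup_{A\subset\N_0}|\P(\xi(\Y)\in A)-\P(N\in A)|\le\frac{1-e^{-\lambda}}{\lambda}\,\mathfrak S(\xi).
\]
\end{lem}

\begin{proof}
By \eqref{e:twoPoisson} we may take $\bM=\bL$. Let $h$ be $1$-Lipschitz and write $D_yh(\omega):=h(\omega+\delta_y)-h(\omega)$. Let $P_sh(\omega):=\E h(\omega_s+\zeta_s)$, where $\omega_s$ keeps each point of $\omega$ independently with probability $e^{-s}$, and $\zeta_s$ is an independent Poisson process with intensity measure $(1-e^{-s})\bL$. Then
\[
D_yP_sh=e^{-s}P_sD_yh,\qquad D_zD_yP_sh=e^{-2s}P_sD_zD_yh .
\]
Since $|D_yh|\le1$ and $|D_zD_yh|\le2$, the function $\varphi(y,\omega):=\int_0^\infty D_yP_sh(\omega)\,\md s$ belongs to $\Phi$. The Stein identity \cite[(4.3)]{DST} reads
\[
\E h(\zeta)-h(\omega)=\int_{\Y}\varphi(y,\omega)\,\bL(\md y)-\sum_{y\in\omega}\varphi(y,\omega-\delta_y).
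\]
Thus $\E h(\xi)-\E h(\zeta)=\cD(\varphi)$, which proves the first claim.

By \cite[Lemma 1.1.1]{BHJ}, the equation $\lambda u(j+1)-ju(j)=\ind_A(j)-\P(N\in A)$ has a bounded solution whose increments on $\N$ are at most $(1-e^{-\lambda})/\lambda$ in absolute value. Taking $\varphi(y,\omega)=u(\omega(\Y)+1)$ gives the second claim.
\end{proof}

\subsection{Disjoint occurrence}

Let $V$ be a countable set. For $\tau\in\{0,1\}^V$ and $J\subset V$, let $[\tau]_J$ be the set of sequences that agree with $\tau$ on $J$. Write $\bar\tau:=(1-\tau_v)_{v\in V}$ and $\bar B:=\{\bar\tau:\tau\in B\}$. The disjoint occurrence of two events, introduced by van den Berg and Kesten \cite{BK}, is
\[
A\,\square\,B:=\{\tau:\ [\tau]_J\subset A\text{ and }[\tau]_{V\setminus J}\subset B\text{ for some }J\subset V\}.
\]
Reimer \cite[Theorem 1.2]{Reimer} proved that, for finite $V$ and all $A,B\subset\{0,1\}^V$,
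\begin{equation}\label{e:reimer}
|A\,\square\,B|\le|A\cap\bar B| ;
\end{equation}
see \cite[Proposition 1.3]{BJ} for this formulation. We need the case $V=\N$, with $J$ possibly infinite. Other infinite versions are discussed in \cite{AGH}. Let $\mu$ be the law of independent fair coins on $\Omega:=\{0,1\}^{\N}$.

\begin{lem}\label{l:reimer}
If $A,B,E\subset\Omega$ are Borel sets and $E\subset A\,\square\,B$, then $\mu(E)\le\mu(A\cap\bar B)$.
\end{lem}

\begin{proof}
Let $\iota_m$ flip the first $m$ coordinates. Fix the values $\rho$ of all other coordinates. The sections in $\{0,1\}^m$ satisfy $E_\rho\subset A_\rho\,\square\,B_\rho$. Applying \eqref{e:reimer} and integrating over $\rho$ gives $\mu(E)\le\mu(A\cap\iota_mB)$.

If $B'$ depends on finitely many coordinates, then $\iota_mB'=\overline{B'}$ for large $m$, and so $\mu(\iota_mB\,\triangle\,\bar B)\le2\mu(B\triangle B')$. The right-hand side can be made arbitrarily small. Hence $\mu(A\cap\iota_mB)\to\mu(A\cap\bar B)$.
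\end{proof}

\section{Approximation for point processes via disjoint occurrence}\label{s:general}

This section contains the result from which the Poisson and binomial theorems both follow. Let $\sigma$ have law $\mu$, and let $Z$ be an independent random element of some measurable space. Let $I$ be a countable set. For each $i\in I$ we are given
\[
g_i(z,\tau)\in\{0,1\},\qquad f_i(z,\tau)\in\Y,\qquad J_i(z,\tau)\subset\N,
\]
where $g_i$, $f_i$ and the indicators $\ind\{v\in J_i\}$ are jointly measurable in $(z,\tau)$. We suppress the first argument, and we call $i$ \emph{active} at $\tau$ if $g_i(\tau)=1$. Put
\[
\Xi(\tau):=\sum_{i\in I}g_i(\tau)\delta_{f_i(\tau)},\qquad \xi:=\Xi(\sigma),\qquad\xi':=\Xi(\bar\sigma).
\]
The processes $\xi$ and $\xi'$ have the same law. We make three assumptions.
\begin{itemize}
\item[(A1)] If $i$ is active at $\tau$, then $i$ is active and $f_i$ is constant on all of $[\tau]_{J_i(\tau)}$.
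\item[(A2)] If $i$ is active at both $\tau$ and $\bar\tau$, then $J_i(\tau)\cap J_i(\bar\tau)\neq\emptyset$.
\item[(A3)] The processes $\xi$ and $\xi'$ are independent, and $\lambda=\E\xi(\Y)<\infty$.
\end{itemize}
The independence in (A3) is under the joint law of $(Z,\sigma)$, not conditionally on $Z$. Define
\begin{align*}
\alpha_1&:=\E\sum_{i,j\in I}g_i(\sigma)g_j(\bar\sigma)\,\ind\{J_i(\sigma)\cap J_j(\bar\sigma)\neq\emptyset\},\\
\alpha_2&:=\E\sum_{i\neq j}g_i(\sigma)g_j(\sigma)\,\ind\{J_i(\sigma)\cap J_j(\sigma)\neq\emptyset\}.
\end{align*}
Here and below, a minimum involving $\Delta$ is read as $\infty$ when $\Delta=\infty$.

\begin{thm}\label{t:general}
Under {\rm(A1)--(A3)} we have $-\alpha_1\le\Delta\le\alpha_2$ and
\[
\mathfrak S(\xi)\le\min\{\Delta+2\alpha_1,\;2\alpha_2-\Delta\}\le\alpha_1+\alpha_2 .
\]
In particular, $\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+\alpha_1+\alpha_2$.
\end{thm}

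\begin{rem}
The theorem is related to earlier work as follows.
\begin{enumerate}
\item It applies to functions of any sequence of independent random elements. Let $Z$ consist of two independent copies of the sequence, and let $\sigma_v$ choose between the two $v$-th entries. If the sets $J_i$ are deterministic and nonempty, then $\alpha_1$ and $\alpha_2$ are the first two error terms of \cite{AGG}.
\item Bounds in terms of $\pm\Delta$ are classical for positively or negatively related indicators \cite[Chapter 2]{BHJ}, and they were derived from stochastic orderings in \cite{DLU}. The proof below shows that both orderings hold once the conflicting points have been removed.
\item Conditioning on a pooled pair of samples is a known way to derive product measure inequalities from \eqref{e:reimer}; see \cite{BF,Reimer,BJ}. Our second use of \eqref{e:reimer} is a form of the dual inequality of Kahn, Saks and Smyth \cite{KSS}. Functional versions of both inequalities appear in \cite{GR}, and a one-sided domination for the number of disjointly occurring events appears in \cite{BaronKahn}. We are not aware of an earlier use of the two inequalities in Stein's method.
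\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:general}]
For $i\in I$ define
\begin{align*}
\Xi_{-i}(\tau)&:=\sum_{j\neq i}g_j(\tau)\delta_{f_j(\tau)},\\
\Xi_i^\circ(\tau)&:=\sum_{j\neq i}g_j(\tau)\,\ind\{J_j(\tau)\cap J_i(\tau)=\emptyset\}\,\delta_{f_j(\tau)},\\
\Xi_i^\bullet(\tau)&:=\sum_{j\in I}g_j(\bar\tau)\,\ind\{J_j(\bar\tau)\cap J_i(\tau)=\emptyset\}\,\delta_{f_j(\bar\tau)} .
\end{align*}
If the argument is omitted, it is $\sigma$.

\medskip\noindent\textbf{Step 1: Two stochastic dominations.}
We claim that, for measurable $\psi\ge0$ increasing in its second argument,
\begin{align}
\E\sum_ig_i\,\psi(f_i,\Xi_i^\circ)&\le\E\sum_ig_i\,\psi(f_i,\xi'),\label{e:dom1}\\
\E\sum_ig_i\,\psi(f_i,\Xi_i^\bullet)&\le\E\sum_ig_i\,\psi(f_i,\Xi_{-i}).\label{e:dom2}
\end{align}
Each side is the integral of $\psi$ against a measure of mass $\lambda$ on $\Y\times\hN$. By Lemma \ref{l:rect} we may therefore assume that $\psi=\ind_{C\times\Gamma}$ with $\Gamma$ increasing.

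For almost every value of $Z$, the set $\Omega_\infty:=\{\tau:\Xi(\tau)(\Y)=\infty\}$ is $\mu$-null. Fix such a value, fix $i\in I$, and set
\[
A:=\{\tau:g_i(\tau)=1,\ f_i(\tau)\in C\},\qquad B:=\Omega_\infty\cup\{\tau:\Xi_{-i}(\tau)\in\Gamma\}.
\]
Let $\tau\in A$ and $J:=J_i(\tau)$. By (A1), $[\tau]_J\subset A$. Let $\rho$ be any element of $[\tau]_{\N\setminus J}$.

Suppose first that $\Xi_i^\circ(\tau)\in\Gamma$. If $j$ contributes to $\Xi_i^\circ(\tau)$, then $\rho$ agrees with $\tau$ on $J_j(\tau)$. By (A1), $j$ is active at $\rho$ with the same mark. Thus $\Xi_i^\circ(\tau)\subset\Xi_{-i}(\rho)$, and so $\rho\in B$. This shows that $\tau\in A\,\square\,B$. Lemma \ref{l:reimer} and the inclusion $\Xi_{-i}\subset\Xi$ give
\[
\mu\{\tau\in A:\Xi_i^\circ(\tau)\in\Gamma\}\le\mu(A\cap\bar B)\le\mu\{\tau\in A:\Xi(\bar\tau)\in\Gamma\}.
\]

Suppose next that $\Xi_i^\bullet(\tau)\in\Gamma$. If $j$ contributes to $\Xi_i^\bullet(\tau)$, then $j\neq i$ by (A2), and $\bar\rho$ agrees with $\bar\tau$ on $J_j(\bar\tau)$. By (A1), $\Xi_i^\bullet(\tau)\subset\Xi_{-i}(\bar\rho)$, and so $\rho\in\bar B$. This shows that $\tau\in A\,\square\,\bar B$. Lemma \ref{l:reimer}, applied to $A$ and $\bar B$, gives
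\[
\mu\{\tau\in A:\Xi_i^\bullet(\tau)\in\Gamma\}\le\mu(A\cap B)=\mu\{\tau\in A:\Xi_{-i}(\tau)\in\Gamma\}.
\]
Summing the last two displays over $i$ and averaging over $Z$ proves \eqref{e:dom1} and \eqref{e:dom2}.

\medskip\noindent\textbf{Step 2: Increasing test functions.}
Let $\psi\ge0$ be measurable, with $\psi(\cdot,0)$ bounded and $0\le\psi(y,\omega+\delta_z)-\psi(y,\omega)\le a$. By (A3),
\[
\cD(\psi)=\E\sum_ig_i\,\psi(f_i,\Xi_{-i})-\E\sum_ig_i\,\psi(f_i,\xi'),
\]
and the subtracted term is finite. We have $\Xi_i^\circ\subset\Xi_{-i}$ and $\Xi_i^\bullet\subset\xi'$, with
\[
\E\sum_ig_i\,(\Xi_{-i}-\Xi_i^\circ)(\Y)=\alpha_2,\qquad\E\sum_ig_i\,(\xi'-\Xi_i^\bullet)(\Y)=\alpha_1 .
\]
Replacing $\Xi_{-i}$ by $\Xi_i^\circ$ in the first term of $\cD(\psi)$ thus lowers it by at most $a\alpha_2$. Replacing $\xi'$ by $\Xi_i^\bullet$ in the second term lowers it by at most $a\alpha_1$. Together with \eqref{e:dom1} and \eqref{e:dom2}, respectively, this yields
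\begin{equation}\label{e:sandwich}
-a\alpha_1\le\cD(\psi)\le a\alpha_2 .
\end{equation}
For $\psi(y,\omega)=\omega(\Y)$ we have $a=1$ and $\cD(\psi)=\Delta$. Hence $-\alpha_1\le\Delta\le\alpha_2$.

\medskip\noindent\textbf{Step 3: General test functions.}
If $\Delta=\infty$, then $\alpha_2=\infty$ and nothing remains to be shown. Otherwise let $\varphi\in\Phi$ and
\[
\psi_\pm(y,\omega):=\omega(\Y)\pm\varphi(y,\omega)+\sup|\varphi| .
\]
These functions satisfy the conditions of Step 2 with $a=2$, and $\cD(\psi_\pm)=\Delta\pm\cD(\varphi)$. By \eqref{e:sandwich},
\[
-2\alpha_1\le\Delta-|\cD(\varphi)|\qquad\text{and}\qquad\Delta+|\cD(\varphi)|\le2\alpha_2 .
\]
These are the two bounds in the minimum, and their average is $\alpha_1+\alpha_2$. The last assertion follows from Lemma \ref{l:stein}.
\end{proof}

\section{Witnesses for Poisson input}\label{s:poisson}

We return to \eqref{e:xi}. Let $\cA(\omega)$ be the family of unordered $k$-tuples $\bx$ of distinct points of $\omega$ with $g(\bx,\omega)=1$. Points at the same location count as distinct. Thus $\xi[\omega]=\sum_{\bx\in\cA(\omega)}\delta_{f(\bx,\omega)}$.

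Consider sets $W^+(\bx,\omega),W^-(\bx,\omega)\subset\X$ that are symmetric in $\bx$ and such that $\ind\{y\in W^\pm(\bx,\omega)\}$ is jointly measurable in $(y,\bx,\omega)$. We call $(W^+,W^-)$ a \emph{witness} for $(f,g)$ if, for all $\omega,\omega'\in\bN_{\X}$ and $\bx\in\cA(\omega)$, the points of $\bx$ lie in $W^+(\bx,\omega)$ and
\begin{equation}\label{e:witness}
\left.\begin{aligned}\omega\cap W^+(\bx,\omega)&\subset\omega'\\ \omega'\cap W^-(\bx,\omega)&\subset\omega\end{aligned}\ \right\}
\quad\Longrightarrow\quad g(\bx,\omega')=1\ \text{ and }\ f(\bx,\omega')=f(\bx,\omega).
\end{equation}
Nothing is required of tuples that are not selected, and $W^\pm(\bx,\omega')$ need not equal $W^\pm(\bx,\omega)$. Every pair $(f,g)$ has the witness $W^\pm=\X$.

Let $\nu'$ be an independent copy of the input $\nu$. We abbreviate $W^\pm_{\bx}:=W^\pm(\bx,\nu)$ and $V^\pm_{\bz}:=W^\pm(\bz,\nu')$, and define
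\begin{equation}\label{e:b}
\begin{split}
b_1&:=\E\sum_{\bx\in\cA(\nu)}\ \sum_{\bz\in\cA(\nu')}\ind\big\{\nu(W^+_{\bx}\cap V^-_{\bz})+\nu'(W^-_{\bx}\cap V^+_{\bz})>0\big\},\\
b_2&:=\E\sum_{\bx,\bz\in\cA(\nu),\ \bx\neq\bz}\ind\big\{\nu(W^+_{\bx}\cap W^+_{\bz})+\nu'(W^-_{\bx}\cap W^-_{\bz})>0\big\}.
\end{split}
\end{equation}
In $b_1$, one witness needs a point that the other forbids. In $b_2$, both need the same point or both forbid the same point.

\begin{thm}\label{t:poisson}
Let $\nu=\eta$ be a Poisson process with a $\sigma$-finite intensity measure $\bK$, let $\xi=\xi[\eta]$ satisfy $\lambda<\infty$, and let $(W^+,W^-)$ be any witness for $(f,g)$. Then
\begin{equation}\label{e:var}
-b_1\le\Delta\le b_2 .
\end{equation}
Put $b:=\min\{\Delta+2b_1,\,2b_2-\Delta\}$, so that $b\le b_1+b_2$. For every Poisson process $\zeta$ with a finite intensity measure $\bM$,
\begin{equation}\label{e:main}
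\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+b .
\end{equation}
If $\lambda>0$, the total variation distance between $\xi(\Y)$ and a Poisson variable with mean $\lambda$ is at most $b(1-e^{-\lambda})/\lambda$.
\end{thm}

To compare this with \eqref{e:BSY}, let $\bx\mapsto S_{\bx}$ be a symmetric measurable map into the closed subsets of $\X$ such that $S_{\bx}$ contains the points of $\bx$. Let $\tilde g\le g$ be a second selection function satisfying, for $\bx\in\omega^k_{\neq}$,
\begin{equation}\label{e:local}
\tilde g(\bx,\omega)=\tilde g(\bx,\omega\cap S_{\bx}),\qquad f(\bx,\omega)=f(\bx,\omega\cap S_{\bx})\ \text{ if }\ \tilde g(\bx,\omega)=1 .
\end{equation}
In \cite{BSY} one has $\tilde g=g\,\ind\{\mathcal S\subset S_{\bx}\}$ for a localizing stopping set $\mathcal S$, and the hypotheses on $\mathcal S$ enter the proof through \eqref{e:local}. Define $\tilde\cA$ and $\tilde\xi$ with $\tilde g$ in place of $g$. By the Mecke equation, the terms in \eqref{e:BSY} are
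\begin{equation}\label{e:E}
\begin{gathered}
E_1=2\,\E(\xi-\tilde\xi)(\Y),\qquad
E_2=2\,\E\sum_{\bx\in\tilde\cA(\eta)}\ \sum_{\bz\in\tilde\cA(\eta')}\ind\{S_{\bx}\cap S_{\bz}\neq\emptyset\},\\
E_3+E_4=2\,\E\sum_{\bx,\bz\in\tilde\cA(\eta),\ \bx\neq\bz}\ind\{S_{\bx}\cap S_{\bz}\neq\emptyset\},
\end{gathered}
\end{equation}
where $E_4$ collects the pairs that share a point.

\begin{cor}\label{c:BSY}
Under \eqref{e:local}, $\ \dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+E_1+\frac12(E_2+E_3+E_4)$.
\end{cor}

\begin{rem}\label{r:poisson}
We comment on the scope and sharpness of the theorem before proving it.
\begin{enumerate}
\item Neither coefficient in $b_1+b_2$ can be lowered. Let $\X=\Y=[0,1]$, $\bK(\md x)=m\,\md x$, $k=1$, $f(x,\omega)=x$, $g(x,\omega)=\ind\{\omega(\X)=j\}$, $W^\pm=\X$ and $\bM=\bL$. Then $b_1=\lambda^2$ and $b_2=(j-1)\lambda$. The test function $h(\omega)=|\omega(\Y)-1|$ gives
\[
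\dkr(\xi,\zeta)\ge2\,|1-e^{-\lambda}-\lambda/j| .
\]
Let $m\to0$. For $j=1$ this lower bound is asymptotic to $b_1$, and $b_2=0$. For $j=2$ it is asymptotic to $b_2$, and $b_1=o(b_2)$.
\item The closest earlier estimate with random sets that we know of occurs inside the proof of the main theorem of Otto \cite{Otto}. Before truncating, he bounds the error by counting pairs whose stopping balls intersect. That argument uses the Markov property at a stopping set, and it counts every intersection, whether or not it contains a point.
\item Suppose that $f$ depends only on $\bx$ and that $g(\bx,\cdot)$ is increasing. Then $W^+=\X$, $W^-=\emptyset$ is a witness with $b_1=0$. Hence $\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+\Delta$, with no locality assumption. For $U$-statistics, a bound of this form with $2\Delta$ is \cite[Theorem 3.1]{DST}.
\item Since $\Delta$ does not depend on $f$, one can estimate it through \eqref{e:var} with a witness for the unmarked process, and estimate $b_1$ with another witness. We do so in Section \ref{s:applications}.
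\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:poisson}]
We first describe a construction that will also serve for binomial input.

\medskip\noindent\textbf{Step 1: From witnesses to sets of coins.}
Let $\partial$ be a symbol outside $\X$, with $\delta_\partial:=0$. Let $Z=(Z_v^0,Z_v^1)_{v\in\N}$ be a random array in $\X\cup\{\partial\}$, independent of $\sigma$, whose entries form a $\sigma$-finite counting measure on $\X$. Put
\[
\omega(\tau):=\sum_{v\in\N}\delta_{Z_v^{\tau_v}},
\]
and assume that $\omega(\sigma)$ and $\omega(\bar\sigma)$ are independent copies of the input. We take them as $\nu$ and $\nu'$.

Let $I$ be the family of $k$-element subsets of $\N$, and $\bx_i(\tau):=(Z_v^{\tau_v})_{v\in i}$. If $\bx_i(\tau)$ has an entry $\partial$, set $g_i(\tau):=0$ and give $f_i,J_i$ fixed values. Otherwise let $g_i(\tau)$, $f_i(\tau)$ and $W^\pm$ be the values of $g$, $f$ and the witness at $(\bx_i(\tau),\omega(\tau))$, and set
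\begin{equation}\label{e:J}
J_i(\tau):=\{v\in\N:\ Z_v^{\tau_v}\in W^+\ \text{ or }\ Z_v^{1-\tau_v}\in W^-\}.
\end{equation}
Then $\Xi(\tau)=\xi[\omega(\tau)]$, so (A3) holds. If $i$ is active at $\tau$, then $i\subset J_i(\tau)$, which gives (A2).

To check (A1), let $i$ be active at $\tau$ and let $\rho\in[\tau]_{J_i(\tau)}$. Then $\bx_i(\rho)=\bx_i(\tau)$. The configuration $\omega(\rho)$ arises from $\omega(\tau)$ by replacing $Z_v^{\tau_v}$ with $Z_v^{1-\tau_v}$ for certain $v\notin J_i(\tau)$. By \eqref{e:J}, this deletes no point in $W^+$ and inserts none in $W^-$. So (A1) follows from \eqref{e:witness}.

\medskip\noindent\textbf{Step 2: The Poisson array.}
Let $(Z_v^1)_{v\in\N}$ list the points of a Poisson process with intensity measure $2\bK$, padded with $\partial$ if necessary, and let $Z_v^0:=\partial$. By the thinning theorem \cite[Section 5.3]{LP}, $\eta=\omega(\sigma)$ and $\eta'=\omega(\bar\sigma)$ are independent Poisson processes with intensity measure $\bK$.

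For $\bx\in\cA(\eta)$, the set \eqref{e:J} consists of the labels of the points of $\eta\cap W^+_{\bx}$ and of $\eta'\cap W^-_{\bx}$. For $\bz\in\cA(\eta')$, it consists of the labels of the points of $\eta'\cap V^+_{\bz}$ and of $\eta\cap V^-_{\bz}$. No label belongs to both $\eta$ and $\eta'$. Hence $\alpha_1=b_1$ and $\alpha_2=b_2$, and all assertions follow from Theorem \ref{t:general} and Lemma \ref{l:stein}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:BSY}]
By \eqref{e:local}, $W^\pm=S_{\bx}$ is a witness for $(f,\tilde g)$. Comparing \eqref{e:b} with \eqref{e:E} gives $b_1\le E_2/2$ and $b_2\le(E_3+E_4)/2$ for $\tilde\xi$. Let $\tilde\bL$ be the intensity measure of $\tilde\xi$. Since $\tilde\xi\subset\xi$, both $\dkr(\xi,\tilde\xi)$ and $d_{TV}(\bL,\tilde\bL)$ are at most $E_1/2$. Now apply \eqref{e:main} to $\tilde\xi$ and use the triangle inequality.
\end{proof}

\section{Witnesses for binomial input}\label{s:binomial}

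Now let $\nu=\beta$ consist of $n$ independent points with law $\bQ$, and let $\beta'$ be an independent copy. We keep the definitions \eqref{e:witness} and \eqref{e:b}. Because the number of points is fixed, disjoint regions interact. This is accounted for by
\begin{align*}
c_1&:=\frac1n\,\E\sum_{\bx\in\cA(\beta)}\ \sum_{\bz\in\cA(\beta')}\big[\beta(W^+_{\bx})\beta'(V^+_{\bz})+\beta(V^-_{\bz})\beta'(W^-_{\bx})\big],\\
c_2&:=2\,\E\sum_{\bx,\bz\in\cA(\beta),\ \bx\neq\bz}\beta(W^+_{\bx})\,\bQ(W^-_{\bz}).
\end{align*}

\begin{thm}\label{t:binomial}
Let $k,n\in\N$, let $\xi=\xi[\beta]$, and let $(W^+,W^-)$ be any witness for $(f,g)$. Then all assertions of Theorem \ref{t:poisson} hold with $b_1+c_1$ and $b_2+c_2$ in place of $b_1$ and $b_2$. In particular,
\[
\dkr(\xi,\zeta)\le d_{TV}(\bL,\bM)+b_1+b_2+c_1+c_2 .
\]
Moreover,
\begin{equation}\label{e:c1}
c_1\le\frac{\big(\E[\xi(\Y)^2]\big)^{1/2}}{n}\ \E\sum_{\bx\in\cA(\beta)}\Big[\beta(W^+_{\bx})^2+\big(n\bQ(W^-_{\bx})+2\big)^2\Big].
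\end{equation}
\end{thm}

\begin{rem}
If $\beta(W^+_{\bx})\le s$ and $n\bQ(W^-_{\bx})\le s$ for all selected tuples, then
\[
c_1+c_2\le\frac{4(s+2)^2}{n}\,\E[\xi(\Y)^2].
\]
The sum $c_1+c_2$ takes the place of $E_4+E_5+E_6$ in \cite[Theorem 5.1]{BSY}, which covers $k=1$ under stabilization. Those terms involve auxiliary conditioned binomial processes, and we do not claim a termwise comparison with them.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:binomial}]
We use Step 1 of the proof of Theorem \ref{t:poisson}. Let the $2n$ entries $Z_v^0,Z_v^1$ with $v\le n$ be independent with law $\bQ$, and let all other entries be $\partial$. The points $X_v:=Z_v^{\sigma_v}$ and $X'_v:=Z_v^{1-\sigma_v}$, $v\le n$, are again independent with law $\bQ$. They form $\beta$ and $\beta'$. By Theorem \ref{t:general} and Lemma \ref{l:stein}, it suffices to show that $\alpha_j\le b_j+c_j$ for $j=1,2$.

Take distinct $\bx,\bz\in\cA(\beta)$ whose sets \eqref{e:J} intersect. Then either the indicator in $b_2$ equals one, or there is $v\le n$ with
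\[
(X_v,X'_v)\in(W^+_{\bx}\times W^-_{\bz})\cup(W^+_{\bz}\times W^-_{\bx}).
\]
Given $X_1,\dots,X_n$, the expected number of such $v$ is at most $\beta(W^+_{\bx})\bQ(W^-_{\bz})+\beta(W^+_{\bz})\bQ(W^-_{\bx})$. Hence $\alpha_2\le b_2+c_2$.

Take $\bx\in\cA(\beta)$ and $\bz\in\cA(\beta')$ whose sets \eqref{e:J} intersect. Then either the indicator in $b_1$ equals one, or there is $v\le n$ with
\[
(X_v,X'_v)\in(W^+_{\bx}\times V^+_{\bz})\cup(V^-_{\bz}\times W^-_{\bx}).
\]
Permuting the labels of $X'_1,\dots,X'_n$ preserves the joint law of all points. It also leaves $\beta'$, its selected tuples and their witnesses unchanged. Averaged over all permutations, the number of $v$ with $(X_v,X'_v)\in A\times A'$ is $\beta(A)\beta'(A')/n$. Hence $\alpha_1\le b_1+c_1$.

It remains to prove \eqref{e:c1}. By the Cauchy-Schwarz inequality, the first part of $nc_1$ satisfies
\[
\Big(\E\sum_{\bx\in\cA(\beta)}\beta(W^+_{\bx})\Big)^2\le\lambda\ \E\sum_{\bx\in\cA(\beta)}\beta(W^+_{\bx})^2,
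\]
and $\lambda^2\le\E[\xi(\Y)^2]$. By $2uv\le u^2+v^2$ and symmetry, the second part is at most
\[
\E\sum_{\bx\in\cA(\beta)}\xi[\beta'](\Y)\,\beta'(W^-_{\bx})^2 .
\]
Condition on $\beta$ and apply the Cauchy-Schwarz inequality again. A binomial variable with mean $m$ has fourth moment at most $m^4+6m^3+7m^2+m\le(m+2)^4$, and \eqref{e:c1} follows.
\end{proof}

\section{Applications}\label{s:applications}

Both applications concern large $k$-nearest neighbor balls. From now on the tuples have size one, and $k\ge1$ is the order of the neighbor. In fixed dimension, and for densities bounded away from zero and infinity, the rate $\log\log n/\log n$ was obtained in \cite[Section 6.2]{BSY} on the torus and, for counts, in \cite{CHO} on the cube. We first let the dimension be arbitrary, and then the density.

Let $\X$ be $\R^d$, or the unit sphere $\Sp^d\subset\R^{d+1}$ with its geodesic distance. Write $B_r(x)$ for closed balls, with $B_\infty(x):=\X$. Let $\bQ$ be an absolutely continuous probability measure on $\X$, so that $H_x(r):=\bQ(B_r(x))$ is continuous in $r$. Let $\nu$ be either a Poisson process with intensity measure $n\bQ$ or a binomial process of $n$ points with law $\bQ$. For $x\in\omega$ set
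\[
R(x,\omega):=\inf\{r\ge0:\omega(B_r(x))\ge k+1\},\qquad T(x,\omega):=nH_x(R(x,\omega)).
\]
Fix $u_0\in\R$, and put $a_n:=\log n+(k-1)\log\log n-\log(k-1)!$ and $t:=a_n+u_0$. On $\Y:=\X\times(u_0,\infty)$ we compare
\[
\xi_n:=\sum_{x\in\nu}\ind\{T(x,\nu)>t\}\,\delta_{(x,\,T(x,\nu)-a_n)}
\]
with the Poisson process $\zeta$ of intensity measure $\bM(\md x,\md u)=\bQ(\md x)\,e^{-u}\md u$. In this section $C$ denotes constants that depend only on $k$ and $u_0$.

\subsection{Reduction to pairs of balls}

There is $n_0=n_0(k,u_0)\ge2k+2$ such that $1\le t\le n/4$ for all $n\ge n_0$. For such $n$ let
\[
r_x:=\max\{r:nH_x(r)\le t\},\qquad U_x:=B_{r_x}(x),\qquad w(x,z):=n\bQ(U_z\setminus U_x).
\]
Then $n\bQ(U_x)=t$, and $x\in\omega$ is selected if and only if $\omega(U_x)\le k$. Let $F_j(s):=e^{-s}\sum_{i=0}^js^i/i!$, with $F_{-1}:=0$. We will use the elementary bounds
\begin{equation}\label{e:F}
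F_{k-1}(t)\le\frac Cn,\qquad F_{k-2}(t)\le\frac{C\,\ind\{k\ge2\}}{nt},\qquad F_{k-1}(s)\le Ce^{-s/2}\quad(s\ge0).
\end{equation}
Define
\begin{align*}
G_1(x)&:=\ind\{k\ge2\}\,\frac nt\int_{U_x}\ind\{r_z\ge r_x\}\,e^{-w(x,z)/2}\,\bQ(\md z),\\
G_2(x)&:=n\int_{\X\setminus U_x}\ind\{r_z\ge r_x\}\,F_{k-1}(w(x,z))\min\{1,n\bQ(U_x\cap U_z)\}\,\bQ(\md z),
\end{align*}
and $G:=\int(G_1+G_2)\,\md\bQ$.

\begin{lem}\label{l:reduction}
Suppose that $\gamma\ge1$ satisfies
\begin{equation}\label{e:stone}
\bQ\{z:H_z(\dist(z,y))\le s\}\le\gamma s\qquad\text{for all }y\in\X,\ s>0 .
\end{equation}
Then, for both inputs and all $n\ge n_0$,
\[
\dkr(\xi_n,\zeta)\le C\Big((k-1)\frac{\log\log n}{\log n}+\gamma\,\frac{(\log n)^2}{n}+G\Big).
\]
\end{lem}

\begin{proof}
We estimate the terms of the bound $d_{TV}(\bL,\bM)+\Delta+2(b_1+c_1)$ given by Theorems \ref{t:poisson} and \ref{t:binomial}. For Poisson input, $c_1$ and $c_2$ are to be read as zero.

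\medskip\noindent\textbf{Step 1: The intensity.}
Add a point $x$ to the Poisson process, or to a binomial process of $n-1$ points, and let $T$ be the resulting value of $T(x,\cdot)$. The map $H_x(\dist(x,\cdot))$ sends $\bQ$ to the uniform law on $[0,1]$, so the law of $T$ does not depend on $x$, $d$ or $\bQ$. On $(0,n)$ it has density $\theta(s)s^{k-1}e^{-s}/(k-1)!$, where
\[
\theta(s)=1\qquad\text{or}\qquad\theta(s)=\frac{(n-1)\cdots(n-k)}{n^k}\,e^s\Big(1-\frac sn\Big)^{n-1-k},
\]
respectively. In the Poisson case there is also an atom of mass $F_{k-1}(n)$ at $n$. Put $\theta:=0$ on $[n,\infty)$. Then $|\theta(s)-1|\le C(1+s^2)/n$. This follows by expanding the logarithm for $s\le\sqrt n$, and from $\theta\le e^{k+1}$ for $s>\sqrt n$.

Apart from the atom, the density of $\bL$ with respect to $\bM$ is $\theta(a_n+u)\big((a_n+u)/\log n\big)^{k-1}$. Integrating against $e^{-u}\md u$ gives
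\begin{equation}\label{e:intensity}
d_{TV}(\bL,\bM)\le C\Big((k-1)\frac{\log\log n}{\log n}+\frac{(\log n)^2}n\Big)
\end{equation}
and
\begin{equation}\label{e:moments}
n\,\E\big[T^m\ind\{T>t\}\big]\le C(\log n)^m,\qquad m=0,1,2 .
\end{equation}
In particular $\lambda\le C$.

\medskip\noindent\textbf{Step 2: The term $\Delta$.}
Here we may replace the mark by $f(x,\omega)=x$. Then $W^+=\{x\}$, $W^-=U_x$ is a witness. Let $\hat\nu$ be the Poisson process, or a binomial process of $n-2$ points. Let $q(x,z)$ be the probability that both $x$ and $z$ are selected in $\hat\nu+\delta_x+\delta_z$. By the Mecke equation and symmetry,
\[
b_2\le2n^2\iint\ind\{r_z\ge r_x\}\,q(x,z)\min\{1,n\bQ(U_x\cap U_z)\}\,\bQ(\md z)\,\bQ(\md x).
\]
With $j:=k-1-\ind\{z\in U_x\}$ we have
\[
q(x,z)\le\P\big(\hat\nu(U_x)\le j,\ \hat\nu(U_z\setminus U_x)\le k-1\big)\le e^{4k}F_j(t)\,F_{k-1}(w(x,z)).
\]
For Poisson input the last step is independence. For binomial input, given $\hat\nu(U_x)=i\le k-1$, the second count dominates a $\mathrm{Bin}(n-k-1,w(x,z)/n)$ variable. One then applies twice the inequality $\P(\mathrm{Bin}(m,s/n)=i)\le e^{2k}e^{-s}s^i/i!$, valid for $n-k-1\le m\le n$, $i\le k-1$ and $s\le n$.

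By \eqref{e:F} we obtain $b_2\le CG$. For binomial input, $c_2=2(t/n)(\Delta+\lambda^2)$, where $\Delta$ is finite and $2t/n\le1/2$. In both cases the inequality $\Delta\le b_2+c_2$ therefore gives
\begin{equation}\label{e:Delta}
\Delta\le C\Big(G+\frac{\log n}n\Big).
\end{equation}

\medskip\noindent\textbf{Step 3: The terms $b_1$ and $c_1$.}
For the marked process, $W^\pm(x,\omega)=B_{R(x,\omega)}(x)$ is a witness. Almost surely, each of these balls contains at most $k+1$ points of its own process. For fixed $y\in\X$, the Mecke equation, \eqref{e:stone} and \eqref{e:moments} give
\begin{align*}
\E\sum_{z\in\cA(\nu')}\ind\{y\in V^-_z\}&\le n\int\P\big(T>t,\ T\ge nH_z(\dist(z,y))\big)\,\bQ(\md z)\\
&\le\gamma\,\E[T\ind\{T>t\}]\le C\gamma\,\frac{\log n}n .
\end{align*}
Sum this over $x\in\cA(\nu)$ and $y\in\nu\cap W^+_x$, and use the symmetry between $\nu$ and $\nu'$. We get $b_1\le C\gamma(\log n)/n$. Finally, $\E[\xi_n(\Y)^2]\le C(1+G)$ by \eqref{e:Delta}. So \eqref{e:c1} and \eqref{e:moments} yield $c_1\le C(1+G)(\log n)^2/n$. Together with \eqref{e:intensity} and \eqref{e:Delta}, this proves the lemma.
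\end{proof}

\subsection{Large $k$-nearest neighbor balls in arbitrary dimension}

In this subsection $\bQ$ is the uniform distribution on $\Sp^d$. Then $H_x=H$ and $r_x=r$ do not depend on $x$, and $r<\pi/2$ because $t\le n/4$.

\begin{thm}\label{t:sphere}
There is a constant $C$, depending only on $k$ and $u_0$, such that for all $d\ge1$, all $n\ge3$ and both inputs,
\[
\dkr(\xi_n,\zeta)\le\begin{cases}C(\log n)^2/\sqrt n,&k=1,\\[2pt] C\log\log n/\log n,&k\ge2.\end{cases}
\]
\end{thm}

In high dimension most pairs of the caps $U_x$ intersect, although the intersections rarely contain a point. The next statement shows that this prevents \eqref{e:BSY} from giving even convergence. Note that $\lambda\to e^{-u_0}>0$ by \eqref{e:intensity}.

\begin{prop}\label{p:separation}
Let $n\ge n_0$ and $d\ge8\log n$. For Poisson input and any $\tilde g$ and $S_x$ satisfying \eqref{e:local},
\[
E_1+E_2\ge2\min\{\lambda,\tfrac12\}^2-2\lambda^2/n .
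\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
For $n<n_0$ use the trivial bound $\dkr(\xi_n,\zeta)\le n+e^{-u_0}$. Now let $n\ge n_0$. Condition \eqref{e:stone} holds with $\gamma=1$, so it remains to estimate $G$. We claim that
\begin{equation}\label{e:cap}
\bQ(U_z\setminus U_x)\ge\tfrac12H\big(\min\{\dist(x,z),r\}\big).
\end{equation}

Let $p$ be a point with $\vartheta:=\dist(x,p)\ge r$, and let $s\le\pi/2$. Write $x=p\cos\vartheta-e\sin\vartheta$ with a unit vector $e\perp p$. If $y\in B_s(p)$ and $\langle y,e\rangle\ge0$, then
\[
\langle y,x\rangle\le\langle y,p\rangle\cos\vartheta\le\max\{\cos\vartheta,0\}\le\cos r .
\]
Thus half of $B_s(p)$ misses the interior of $U_x$, and $\bQ(B_s(p)\setminus U_x)\ge H(s)/2$. If $\dist(x,z)\ge r$, take $p=z$ and $s=r$. Otherwise take $s=\dist(x,z)$, and let $p$ be at distance $r$ from $x$ on a geodesic from $x$ through $z$. In both cases $B_s(p)\subset U_z$, which proves \eqref{e:cap}.

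Since $H(\dist(x,\cdot))$ is uniformly distributed under $\bQ$, \eqref{e:cap} gives
\[
G_1(x)\le\ind\{k\ge2\}\,\frac nt\int_0^1e^{-ns/4}\,\md s\le\ind\{k\ge2\}\,\frac4t .
\]
For $z\notin U_x$ it gives $w(x,z)\ge t/2$. By Fubini's theorem, $\int\bQ(U_x\cap U_z)\,\bQ(\md z)=(t/n)^2$. Hence
\[
G_2(x)\le t^2F_{k-1}(t/2)\le C(\log n)^{k+1}/\sqrt n .
\]
The theorem now follows from Lemma \ref{l:reduction}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:separation}]
We have $H(s)=\int_0^s\sin^{d-1}\vartheta\,\md\vartheta\big/\int_0^\pi\sin^{d-1}\vartheta\,\md\vartheta$. For $s\le\pi/2$, the substitution $\sin\vartheta=\sin s\,\sin\phi$ has $\md\vartheta\le\sin s\,\md\phi$, so $H(s)\le\sin^ds$. Thus $H(\pi/3)\le(3/4)^{d/2}\le1/n$, and therefore $r\ge\pi/3$. If $U_x\cap U_z=\emptyset$, then $z\in B_{\pi/3}(-x)$, a set of measure at most $1/n$.

Let $p(x):=n\,\E\tilde g(x,\eta+\delta_x)\le\lambda$ and $m:=\int p\,\md\bQ$. If $p(x)>0$, then $U_x\subset S_x$. Indeed, otherwise we could take a configuration with $\tilde g=1$ and add $k$ points in $U_x\setminus S_x$. This makes $g=0$, while $\tilde g=1$ by \eqref{e:local}, contradicting $\tilde g\le g$. It now follows from \eqref{e:E} that $E_1=2(\lambda-m)$ and $E_2\ge2(m^2-\lambda^2/n)$. Finally, $\lambda-m+m^2\ge\min\{\lambda,\frac12\}^2$ for $m\in[0,\lambda]$.
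\end{proof}

\subsection{Large $k$-nearest neighbor balls for arbitrary densities}

Now let $\X=\R^d$ with $d$ fixed. For $k=1$, Gy\"orfi, Henze and Walk \cite{GHW} proved a Poisson limit for $\xi_n(\Y)$ under doubling and overlap conditions on $\bQ$. Chenavier, Henze and Otto \cite[Section 3]{CHO} asked whether their theorem extends to densities that are not bounded away from zero. We show that the convergence holds for every density, also at the process level. We do not obtain their rate in this generality.

\begin{thm}\label{t:density}
Let $d,k\ge1$, and let $\bQ$ be any probability measure on $\R^d$ with a Lebesgue density. For both inputs and every $u_0\in\R$, we have $\dkr(\xi_n,\zeta)\to0$ as $n\to\infty$. In particular, $\max_{x\in\nu}T(x,\nu)-a_n$ converges in law to the standard Gumbel distribution.
\end{thm}

\begin{proof}
Condition \eqref{e:stone} holds for every probability measure on $\R^d$, with $\gamma$ depending only on $d$. This is a form of Stone's lemma \cite[Lemma 6.2]{GKKW}. By Lemma \ref{l:reduction} and dominated convergence, it suffices to show that $G_1+G_2$ is bounded uniformly in $n$ and $x$, and that it tends to zero $\bQ$-almost everywhere.

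\medskip\noindent\textbf{Step 1: A uniform bound.}
Clearly $G_1\le1$. For $G_2$ we adapt the cone argument behind Stone's lemma. Fix $x$ and write $w(z):=w(x,z)$. Only the set
\[
D:=\{z\notin U_x:\ r_z\ge r_x,\ |z-x|\le r_x+r_z\}
\]
contributes to $G_2(x)$. Divide $\R^d\setminus U_x$ into $\kappa=\kappa(d)$ Borel pieces of two kinds. Those of the first kind cover $\{r_x<|z-x|\le2r_x\}$ and have diameter at most $r_x$. Those of the second kind cover $\{|z-x|>2r_x\}$, and any two points in one piece subtend at $x$ an angle with cosine at least $7/8$.

Let $z\in D$, and let $z'$ lie in the same piece, with $a':=|z'-x|\le a:=|z-x|$. Then $z'\in U_z\setminus U_x$. This is clear for the first kind. For the second kind,
\[
|z-z'|^2\le a^2+a'^2-\tfrac74aa'\le(a-a'/2)^2\le(a-r_x)^2\le r_z^2 .
\]
Hence the points of the piece within distance $|z-x|$ of $x$ have $\bQ$-measure at most $w(z)/n$. These sets are nested as $z$ varies in the piece, so $\bQ\{z\in D:w(z)\le s\}\le\kappa s/n$ for all $s\ge0$. Integrating this tail bound gives
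\begin{equation}\label{e:cone}
n\int_De^{-w(z)/4}\,\bQ(\md z)\le4\kappa .
\end{equation}
By \eqref{e:F}, it follows that $G_2\le C\kappa$.

\medskip\noindent\textbf{Step 2: Pointwise convergence.}
Let $x$ be a Lebesgue point at which the density is positive; $\bQ$-almost every point is of this kind. Then $r_x\to0$ and, with $|\cdot|$ denoting volume,
\[
n\bQ(A)=t\big(|A|/|U_x|+o(1)\big)\qquad\text{uniformly over Borel }A\subset B_{3r_x}(x).
\]
Fix $\varepsilon\in(0,1)$, and suppose that $r_z\ge r_x$ and $\varepsilon r_x\le|z-x|\le r_x+r_z$. Let $z^*$ be the point of the segment $[x,z]$ at distance $\min\{|z-x|,2r_x\}$ from $x$. The ball $B_{r_x}(z^*)$ lies in $U_z\cap B_{3r_x}(x)$. At least a fraction $2c$ of its volume lies outside $U_x$, where $c=c(\varepsilon,d)>0$. Thus, for large $n$, all such $z$ satisfy $w(z)\ge ct$. In particular this holds on $D$. Using \eqref{e:F} and \eqref{e:cone}, we obtain
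\[
G_1(x)\le\varepsilon^d+o(1)+e^{-ct/2},\qquad G_2(x)\le C\kappa\,e^{-ct/4}.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the first assertion. The second follows because $\P(\xi_n(\Y)=0)\to\exp(-e^{-u_0})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGH} R. Arratia, S. Garibaldi and A. W. Hales. The van den Berg--Kesten--Reimer operator and inequality for infinite spaces. \emph{Bernoulli} 24 (2018). arXiv:1508.05337.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen-Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{BB} A. D. Barbour and T. C. Brown. Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43 (1992), 9--31.

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BaronKahn} J. D. Baron and J. Kahn. A natural extension of the BK inequality. arXiv:1905.02883, 2019.

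\bibitem{BF} J. van den Berg and U. Fiebig. On a combinatorial conjecture concerning disjoint occurrences of events. \emph{Ann. Probab.} 15 (1987), 354--374.

\bibitem{BJ} J. van den Berg and J. Jonasson. A BK inequality for randomly drawn subsets of fixed size. \emph{Probab. Theory Related Fields} 154 (2012). arXiv:1105.3862.

\bibitem{BK} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{BSY} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022). Numbering as in arXiv:2104.13261.

\bibitem{CHO} N. Chenavier, N. Henze and M. Otto. Limit laws for large $k$th-nearest neighbor balls. \emph{J. Appl. Probab.} 59 (2022). arXiv:2105.00038.

\bibitem{CO} N. Chenavier and M. Otto. Compound Poisson process approximation under $\beta$-mixing and stabilization. arXiv:2310.15009, 2023.

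\bibitem{DLU} F. Daly, C. Lef\`evre and S. Utev. Stein's method and stochastic orderings. \emph{Adv. Appl. Probab.} 44 (2012), 343--372.

\bibitem{DST} L. Decreusefond, M. Schulte and C. Th\"ale. Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry. \emph{Ann. Probab.} 44 (2016), 2147--2197.

\bibitem{GR} L. Goldstein and Y. Rinott. Functional van den Berg--Kesten--Reimer inequalities and their duals, with applications. arXiv:1508.07267; revision of \emph{J. Theoret. Probab.} 20 (2007), 275--293.

\bibitem{GHW} L. Gy\"orfi, N. Henze and H. Walk. The limit distribution of the maximum probability nearest neighbor ball. \emph{J. Appl. Probab.} 56 (2019). arXiv:1811.07133.

\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak and H. Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

\bibitem{HOS} C. Hirsch, M. Otto and A. M. Svane. Normal and Poisson approximation for Gibbs point processes with pair potentials. arXiv:2601.18695, 2026.

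\bibitem{KSS} J. Kahn, M. Saks and C. Smyth. The dual BKR inequality and Rudich's conjecture. \emph{Combin. Probab. Comput.} 20 (2011), 257--266.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Otto} M. Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. \emph{Bernoulli} 31 (2025). arXiv:2005.10116.

\bibitem{Reimer} D. Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000), 27--32.

\bibitem{SST} H. Sambale, M. Schulte and C. Th\"ale. Limit laws for longest edges in empty region graphs. arXiv:2604.09248, 2026.

\bibitem{SP} M. Schulte and M. \v{S}varc Petr\'akov\'a. Point process convergence of large inradii of Poisson-Laguerre tessellations. arXiv:2609.20750, 2026.

\end{thebibliography}

\end{document}
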